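\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\cK{\mathcal{K}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\wt{\widetilde}
\def\Var{\mathrm{Var}}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Scalable Spin Squeezing for Quantum Magnets\\ with Local Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that easy-plane XXZ Hamiltonians evolve slightly tilted, fully polarized product states into states whose squeezing parameter decays as a power of the volume. This holds for short-range couplings in dimension $d\geq 3$ and for couplings $|x|^{-\alpha}$ with $d<\alpha<2d$ in dimension $d=1,2$. It confirms, for this family, the conjecture of Block et al.\ that finite-temperature easy-plane ferromagnets can generate scalable spin squeezing. For $d\geq 3$ we obtain the same conclusion, up to single-spin rotations, for almost every translation invariant finite-range Hamiltonian that conserves the magnetization.
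\end{abstract}

\section{Introduction}

We study $N=L^d$ spins $1/2$ on the torus $\Lambda=(\bZ/L\bZ)^d$, evolving with a time-independent Hamiltonian. The main example is the XXZ model
\begin{equation}\label{eq:H}
H=-2\sum_{\{x,y\}\subset\Lambda}J(x-y)\left(S^1_xS^1_y+S^2_xS^2_y+\Delta S^3_xS^3_y\right)
\end{equation}
on $(\bC^2)^{\otimes\Lambda}$. The coupling $J\geq 0$ is even, $J(0)=0$, and the support of $J$ generates $\Lambda$. We fix the unit of time by $\sum_zJ(z)=1$. The model is called easy-plane if $\Delta<1$.

Let $S=\sum_xS_x$ be the total spin. The squeezing parameter \cite{WBIH} of a normalized vector $\psi$ is
\begin{equation}\label{eq:xi}
\xi^2(\psi)=\frac{N}{|\langle S\rangle_\psi|^2}\,\min\Big\{\Var_\psi(\nu\cdot S):\ \nu\in\bR^3,\ |\nu|=1,\ \nu\cdot\langle S\rangle_\psi=0\Big\},
\end{equation}
with $\xi^2=\infty$ if $\langle S\rangle_\psi=0$. A Ramsey experiment with the state $\psi$ determines a phase with error $\xi/\sqrt N$. Product states have $\xi^2\geq 1$ \cite{SDCZ}. One says that $H$ generates \emph{scalable} squeezing if it evolves a product state into a state for which $\xi^2$ is bounded by a negative power of $N$.

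From \cite{KU}, it is known that the one-axis twisting Hamiltonian $(S^3)^2$ produces $\xi^2\simeq N^{-2/3}$. This corresponds to constant $J$ in \eqref{eq:H}, where permutation symmetry reduces the problem to a single large spin. For Ising couplings $|x|^{-\alpha}$ the dynamics is still explicit, and squeezing improves with $N$ in the non-summable case $\alpha<d$ \cite{FGGC}. With summable couplings, one-axis twisting is recovered perturbatively if $1-\Delta$ is small compared with the gap of the Heisenberg ferromagnet \cite{RJFDL,PQR}. Since the gap closes, this requires $\Delta\to 1$ as $N\to\infty$.

For fixed $\Delta$ and summable $J$, simulations indicate that squeezing can nevertheless be scalable \cite{PQR,CMR}. Block et al.\ \cite{B} conjectured that every Hamiltonian with easy-plane ferromagnetic order at positive temperature can be used to generate scalable squeezing. Their test case is \eqref{eq:H} with $J(z)\propto|z|^{-\alpha}$, $\alpha>d$ and $\Delta<1$. By the Mermin-Wagner type theorem of \cite{Br}, this model can order at positive temperature only if
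\begin{equation}\label{eq:range}
d\geq 3\qquad\text{or}\qquad d\in\{1,2\}\ \text{ and }\ \alpha<2d .
\end{equation}
The conjecture is supported by hydrodynamic arguments and numerics \cite{B} and by experiments with Rydberg atoms \cite{Bo}; it has been extended to general graphs in \cite{SSZD}. On the rigorous side, bilinear Hamiltonians are known to produce some squeezing at short times \cite{RMC}, and strong squeezing can be obtained from local circuits with measurements and feedback \cite{YWY}. We know of no fixed Hamiltonian \eqref{eq:H} with summable couplings for which $\xi^2\to 0$ has been proved.

The usual initial state is polarized in the easy plane. It has a positive density of excitation energy, and one would have to show that its order survives for a diverging time. We avoid this problem by starting close to the south pole of the Bloch sphere, from the coherent state
\begin{equation}\label{eq:psiM}
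\psi_M=\bigotimes_{x\in\Lambda}\Big(\sqrt{1-M/N}\,|\!\downarrow\rangle+\sqrt{M/N}\,|\!\uparrow\rangle\Big),\qquad 1\ll M\ll N .
\end{equation}
The up spins, or magnons, form a dilute Bose gas \cite{MM,BB}, and \eqref{eq:psiM} is a condensate with $M$ particles on average. As in \cite{HY}, one expects $m$ magnons to have ground state energy close to $\chi m(m-1)/2$, with $\chi$ determined by two-body scattering. This is the spectrum of a Kerr oscillator, which squeezes coherent states \cite{KY,BMT}. The same mechanism is used for atomic condensates \cite{SDCZ} and, with a nonlinearity induced by a qubit, for a magnon mode \cite{W}. We show that it governs the full many-body evolution, accurately enough to control \eqref{eq:xi}, when $M$ grows as a power of $N$.

Let $\Lambda^*$ be the dual lattice, viewed as a subset of $(-\pi,\pi]^d$. We set
\begin{equation}\label{eq:zeta}
\eps(k)=\sum_{z\in\Lambda}J(z)(1-\cos k\cdot z),\qquad G_j=\sum_{k\in\Lambda^*\setminus\{0\}}\frac{1}{\eps(k)^j},\qquad \zeta=\frac{G_2}{NG_1}.
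\end{equation}

\begin{theorem}\label{thm:xxz}
Let $\Delta<1$. There are constants $\kappa,C>0$, depending only on $\Delta$, such that the following holds for all $d$, $L$ and $J$. If $M=\kappa\zeta^{-1/4}\geq 1$, then
\[
\xi^2\big(e^{-itH}\psi_M\big)\leq C\zeta^{1/12}
\]
at some time $0<t\leq CG_1$.
\end{theorem}

For power laws, the theorem gives scalable squeezing in the whole range \eqref{eq:range}. Below, $|z|$ is the Euclidean distance from $0$ on the torus, and $\alpha=\infty$ stands for nearest-neighbour couplings.

\begin{corollary}\label{cor:power}
Let $\Delta<1$, $J(z)\propto|z|^{-\alpha}$ with $d<\alpha\leq\infty$, and $\sigma=\min\{\alpha-d,2\}$. Suppose that $\sigma\leq d$. For all large $L$ there are $M$ and $t$ such that
\[
\xi^2\big(e^{-itH}\psi_M\big)\leq C\begin{cases}
N^{-1/12}&\text{if }\sigma<d/2,\\
(N/\log N)^{-1/12}&\text{if }\sigma=d/2,\\
N^{-(d-\sigma)/(6d)}&\text{if }d/2<\sigma<d,\\
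(\log N)^{-1/12}&\text{if }\sigma=d,
\end{cases}
\]
where $C$ depends on $d,\alpha,\Delta$. The first three cases together are equivalent to \eqref{eq:range}, and in these cases $t\leq CN$.
\end{corollary}

For example, $\xi^2\leq CN^{-1/18}$ for the nearest-neighbour model in three dimensions, and $\xi^2\leq C(N/\log N)^{-1/12}$ for dipolar couplings in the plane. The last case shows that $\xi^2\to 0$ also for the planar nearest-neighbour model, for which squeezing from the easy-plane state was predicted in \cite{RCAM}.

Our second theorem does not use the form \eqref{eq:H}, nor any sign of the interaction. Take finitely many finite sets $X\subset\bZ^d$ and, for each of them, a self-adjoint operator $h_X$ on the spins in $X$ that commutes with $\sum_{x\in X}S^3_x$. Let $v:\bZ^d\to[0,\infty)$ be even and finitely supported, with $v(0)=0$ and with $v(x-y)>0$ whenever $x\neq y$ belong to the same set $X$. For large $L$ and $\lambda\in\bR$ we define
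\begin{equation}\label{eq:Hgen}
H_\lambda=\sum_X\sum_{a\in\Lambda}h_{X+a}+\lambda\sum_{\{x,y\}\subset\Lambda}v(x-y)S^3_xS^3_y ,
\end{equation}
where $h_{X+a}$ is the translate of $h_X$. Let now $\eps(k)$ be the energy, at $\lambda=0$, of one magnon with momentum $k$, measured from the state with all spins down. It is a real trigonometric polynomial. We assume that, for some $k_0\in\bR^d$ and $c>0$,
\begin{equation}\label{eq:band}
\eps(k_0+k)+\eps(k_0-k)-2\eps(k_0)\geq c|k|^2\qquad\text{for all }k\in[-\pi,\pi]^d .
\end{equation}
This holds if $\eps$ has a unique and non-degenerate minimum. With $n_x=S^3_x+1/2$ and $k\in(2\pi/L)\bZ^d$, we denote by $\Theta_k=\exp(i\sum_xk\cdot x\,n_x)$ the product of single-spin rotations that turns \eqref{eq:psiM} into a helix. If $k_0=0$, as for a ferromagnet, these rotations are absent from the next statement.

\begin{theorem}\label{thm:gen}
Let $d\geq 3$ and assume \eqref{eq:band}. Let $k_L\in(2\pi/L)\bZ^d$ be a point closest to $k_0$, and let $M=L^{1/7}$. For Lebesgue almost every $\lambda\in\bR$ there are times $t_L=O(N)$ such that
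\[
\xi^2\big(\Theta_{k_L}^*e^{-it_LH_\lambda}\Theta_{k_L}\psi_M\big)\leq CL^{-1/21}
\]
for all sufficiently large $L$. The constant $C$ is universal.
\end{theorem}

It follows that, for $d\geq 3$, scalable squeezing is a generic property of local Hamiltonians with a conserved magnetization.

\begin{corollary}\label{cor:generic}
Let $d\geq 3$ and $X=\{0,\dots,n\}^d$ with $n\geq 1$. For Lebesgue almost every self-adjoint $h_X$ commuting with $\sum_{x\in X}S^3_x$, the Hamiltonian $H=\sum_ah_{X+a}$ satisfies
\begin{equation}\label{eq:generic}
\inf_{M,\,t>0,\,k\in\Lambda^*}\xi^2\big(\Theta_k^*e^{-itH}\Theta_k\psi_M\big)\leq CL^{-1/21}
\end{equation}
for all sufficiently large $L$.
\end{corollary}

{\it Remark:} No parameter of the Hamiltonian is tuned with $N$, but the tilt of the initial state tends to zero as $N\to\infty$. The work \cite{B} also makes finer predictions for the state polarized in the easy plane, namely the rate $N^{-2/5}$ and a transition when the effective temperature of that state crosses the critical one. We do not prove these predictions, and we do not expect our exponents to be optimal. Beyond the easy-plane XXZ family, our results leave out a null set of interactions.

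{\it Remark:} Theorem \ref{thm:gen} applies, with $k_0=0$, to the nearest-neighbour model \eqref{eq:H} in $d\geq 3$ for almost every $\Delta>1$. Hence easy-axis ferromagnets also generate scalable squeezing. For $\Delta=1$, the states \eqref{eq:psiM} are stationary.

{\it Remark:} Theorem \ref{thm:xxz} extends to arbitrary spin, and its proof also shows the formation of cat states. Both points are explained in Appendix \ref{app}.

\section{Reduction to states with few magnons}

All our Hamiltonians commute with the magnon number $\cN=\sum_xn_x$. Adding $a+b\cN$ to a Hamiltonian, with $a,b\in\bR$, changes the evolved state by a phase and a rotation about the third axis. This does not affect $\xi^2$.

For $A\subset\Lambda$, let $|A\rangle$ be the basis vector with up spins exactly on $A$. We identify a function $f$ on the $m$-element subsets of $\Lambda$ with the vector $\binom Nm^{-1/2}\sum_Af(A)|A\rangle$. Then $\langle f,g\rangle=\bE\,\overline fg$, where $\bE$ is the average over all $A$ with $|A|=m$. The constant function $1$ is the normalized Dicke state $D_m$, and
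\[
\psi_M=\sum_{m=0}^Nc_mD_m,\qquad c_m=\binom Nm^{1/2}\Big(\frac MN\Big)^{m/2}\Big(1-\frac MN\Big)^{(N-m)/2}.
\]
For $M\geq 1$, the moments of the binomial distribution satisfy
\begin{equation}\label{eq:binom}
\sum_mc_m^2(m-M)^2\leq M,\qquad\sum_mc_m^2(m-M)^4\leq 4M^2 .
\end{equation}

The first lemma is a version for spins, stable under errors, of the classical computation for the Kerr oscillator \cite{KY,BMT}.

\begin{lemma}\label{lm:kerr}
Let $N\geq 16$, $1\leq M\leq\sqrt N$ and $\tau=\pm M^{-5/6}$. Let $\cU$ be a unitary operator commuting with $\cN$ such that
\begin{equation}\label{eq:goal}
\big\|\cU D_m-e^{-i\tau m(m-1)/2}D_m\big\|\leq M^{-2/3}\qquad\text{for all }m\leq 2M .
\end{equation}
Then $\xi^2(\cU\psi_M)\leq CM^{-1/3}$, with a universal constant $C$.
\end{lemma}

\begin{proof}
Let $\mu=\cN-M$. After multiplying $\cU$ by a phase and a rotation about the third axis, we may replace $m(m-1)$ by $(m-M)^2$ in \eqref{eq:goal}. We compare $\psi=\cU\psi_M$ with $\wt\psi=e^{-i\tau\mu^2/2}\psi_M$.

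The operators $S^\pm=S^1\pm iS^2$ act on Dicke states by $S^+D_m=\sqrt{(m+1)(N-m)}\,D_{m+1}$ and $S^-D_{m+1}=\sqrt{(m+1)(N-m)}\,D_m$. Inserting the value of $c_{m+1}/c_m$, and writing $s_0=\sqrt{M(N-M)}$, we get
\[
S^+\wt\psi=s_0\Big(1+\frac\mu M\Big)e^{i\tau(\mu-1/2)}\wt\psi,\qquad
S^-\wt\psi=s_0\Big(1-\frac{\mu}{N-M}\Big)e^{-i\tau(\mu+1/2)}\wt\psi .
\]
We choose $\beta=\arcsin\big(1/(2\tau M)\big)$, so that $|\beta|\leq M^{-1/6}$, and we set $Y=e^{i\beta}S^++e^{-i\beta}S^-$. Then $Y\wt\psi=s_0e^{-i\tau/2}F(\mu)\wt\psi$ with
\[
F(\mu)=2\cos(\beta+\tau\mu)+\frac\mu Me^{i(\beta+\tau\mu)}-\frac{\mu}{N-M}e^{-i(\beta+\tau\mu)} .
\]
The linear term $-2\tau\mu\sin\beta$ in the expansion of the cosine equals $-\mu/M$. Therefore
\[
|F(\mu)-2\cos\beta|\leq\tau^2\mu^2+\frac{|\mu|}{M}\big(|\beta|+|\tau\mu|\big)+\frac{2|\mu|}{N}.
\]
With $y_0=2s_0e^{-i\tau/2}\cos\beta$, the bounds \eqref{eq:binom} give
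\begin{equation}\label{eq:kerr1}
\|(Y-y_0)\wt\psi\|^2\leq Cs_0^2M^{-4/3}\leq CNM^{-1/3}.
\end{equation}

Next, let $r=\psi-\wt\psi$. On the whole Hilbert space we have $S^+S^-\leq N\cN$ and $S^-S^+\leq N(\cN+1)$. Moreover $|y_0|^2\leq 4NM$. From \eqref{eq:goal}, it follows that
\begin{equation}\label{eq:kerr2}
\|(Y-y_0)r\|^2\leq CN\langle r,(\cN+M)r\rangle\leq CN\Big(M^{-1/3}+\sum_{m>2M}mc_m^2\Big)\leq CNM^{-1/3}.
\end{equation}
In the last step we used \eqref{eq:binom} and $m\leq 2(m-M)^4/M^3$ for $m>2M$. Since $\Var_\psi Y\leq\|(Y-y)\psi\|^2$ for all $y\in\bC$, \eqref{eq:kerr1} and \eqref{eq:kerr2} imply $\Var_\psi Y\leq CNM^{-1/3}$.

It remains to make the direction orthogonal to the mean spin. The distribution of $S^3$ is the same in $\psi$ and in $\psi_M$. Hence $|\langle S^3\rangle_\psi|\geq N/4$, $\Var_\psi S^3\leq M$ and $|\langle Y\rangle_\psi|\leq 2\|S^-\psi\|\leq 2\sqrt{NM}$. Put $a=\langle Y\rangle_\psi/\langle S^3\rangle_\psi$. The operator $Y-aS^3$ has mean zero, it has the form $\nu\cdot S$ with $|\nu|\geq 2$, and its variance is at most $2\Var_\psi Y+CM^2/N\leq CNM^{-1/3}$. Inserting in \eqref{eq:xi} proves the lemma.
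\end{proof}

To verify \eqref{eq:goal} we have to include pair correlations, because the interaction between two magnons is not weak. The letters $B,B'$ will always denote two-element subsets of $\Lambda$. A translation invariant function of $B=\{x,y\}$ is the same as an even function of $x-y\in\Lambda\setminus\{0\}$. Let $u$ be such a function, with mean zero and with norm $\|u\|^2=(N-1)^{-1}\sum_{r\neq 0}|u(r)|^2$. We set $u(0)=0$ and
\begin{equation}\label{eq:U}
U(A)=\sum_{B\subset A}u(B),\qquad\ell_x(A)=\sum_{y\in A}u(x-y).
\end{equation}
Our approximate eigenvectors will have the form $1+U$.

\begin{lemma}\label{lm:pairs}
Let $2\leq m\leq N/4$. Then $\bE U=0$ and $\|U\|\leq m\|u\|$. For every pair $B$ and every $x\in\Lambda$,
\begin{align}
\big|\bE\big[U(A)-u(B)\,\big|\,B\subset A\big]\big|&\leq\frac{2m}{N}|u(B)|,\label{eq:pairs1}\\
\bE\big[|U(A\setminus B)|^2+|\ell_x(A\setminus B)|^2\,\big|\,B\subset A\big]&\leq Cm^2\|u\|^2.\label{eq:pairs2}
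\end{align}
\end{lemma}

\begin{proof}
Let $p_j$ be the probability that $A$ contains $j$ given points. Clearly $\bE U=p_2\sum_Bu(B)=0$. We have $\sum_yu(x-y)=0$ for each $x$. Hence the sum of $u(B')$ over all $B'$ with $|B'\cap B|=1$ is $-2u(B)$, and the sum over all $B'$ disjoint from $B$ is $u(B)$. This gives
\[
\bE[U\,|\,B\subset A]=\frac{p_2-2p_3+p_4}{p_2}\,u(B).
\]
Since $p_4\leq p_3\leq p_2m/N$, we obtain \eqref{eq:pairs1}, and also
\[
\|U\|^2=(p_2-2p_3+p_4)\sum_B|u(B)|^2\leq\binom m2\|u\|^2 .
\]
In the same way, $\bE|\ell_x|^2=(p_1-p_2)\sum_r|u(r)|^2\leq m\|u\|^2$. The last two bounds hold also for sets with fewer than $m$ elements. Given $B\subset A$, the set $A\setminus B$ is distributed as a uniform $(m-2)$-element subset of $\Lambda$ conditioned to avoid $B$. This condition has probability at least $1-2m/N\geq 1/2$, and \eqref{eq:pairs2} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:xxz}}\label{sec:xxz}

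In this section, constants depend only on $\Delta$. Let $\pi_{xy}=2S_x\cdot S_y+1/2$ be the operator exchanging the spins at $x$ and $y$. Up to a term $a+b\cN$, which we drop, \eqref{eq:H} is
\[
H=\cK+\cV,\qquad\cK=\sum_{\{x,y\}}J(x-y)(1-\pi_{xy}),\qquad\cV=\sum_{\{x,y\}}V(x-y)n_xn_y,
\]
with $V=2(1-\Delta)J$. Both terms are non-negative, and $-\cK$ generates the symmetric exclusion process. Caputo, Liggett and Richthammer \cite{CLR} proved that, on any connected weighted graph with $N$ vertices, the interchange process has the same spectral gap as the random walk. Consequently, so does the exclusion process with $1\leq m\leq N-1$ particles. In our notation,
\begin{equation}\label{eq:gap}
\langle f,\cK f\rangle\geq\gamma\|f\|^2\quad\text{if }\bE f=0,\qquad\text{where}\quad\gamma=\min_{k\neq 0}\eps(k)\geq G_2^{-1/2}.
\end{equation}
From $\eps\leq 2$, we also have
\begin{equation}\label{eq:triv}
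G_1\geq(N-1)/2,\qquad\zeta\geq 1/(2N).
\end{equation}

The twisting rate $\chi$ is defined by the following zero-energy scattering problem on the torus.

\begin{lemma}\label{lm:two}
There are a number $\chi>0$ and a translation invariant two-magnon function $\ph=1+u\geq 0$, with $\bE u=0$, such that $H\ph$ is the constant function $\chi$. They satisfy $\bE[V\ph]=\chi$ and
\begin{equation}\label{eq:two}
c\leq\chi G_1\leq C,\qquad\|u\|_\infty\leq C,\qquad\|u\|^2\leq C\chi^2G_2\leq C'N\chi\zeta\leq C''\zeta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gap} and because $V\neq 0$, the matrix $H$ is positive definite on the sector $m=2$. Its off-diagonal entries are non-positive, so the entries of $H^{-1}$ are non-negative. We set $\chi=\langle 1,H^{-1}1\rangle^{-1}$ and $\ph=\chi H^{-1}1$. Then $\ph\geq 0$ is translation invariant and has mean one. Averaging $H\ph=\chi$ gives $\bE[V\ph]=\chi$.

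On even functions of $r\in\Lambda\setminus\{0\}$, the Hamiltonian acts as
\begin{equation}\label{eq:rel}
(Hg)(r)=2\sum_{r'\neq 0}J(r-r')\big(g(r)-g(r')\big)+V(r)g(r).
\end{equation}
On functions on all of $\Lambda$, let $(\cL g)(r)=\sum_{r'\in\Lambda}J(r-r')(g(r)-g(r'))$. This is the Fourier multiplier $\eps$. We use the trial function
\[
g(r)=\frac{1}{G_1}\sum_{k\neq 0}\frac{1-\cos k\cdot r}{\eps(k)} .
\]
It satisfies $g(0)=0$, $\sum_rg(r)=N$ and
\[
\frac12\sum_{r,r'\neq 0}J(r-r')\big(g(r)-g(r')\big)^2+\sum_rJ(r)g(r)^2=\sum_rg(r)(\cL g)(r)=\frac{N}{G_1}.
\]
Comparing with \eqref{eq:rel}, we find $\langle g,Hg\rangle\leq C/G_1$. By Cauchy-Schwarz, $1\leq\langle 1,g\rangle^2\leq\chi^{-1}\langle g,Hg\rangle$. Hence $\chi G_1\leq C$. With \eqref{eq:triv}, this implies $N\chi\leq C$ and the last two inequalities in \eqref{eq:two}.

For the rest of this proof, we extend $\ph$ to the origin by
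\[
\ph(0)=\sum_{r\neq 0}J(r)\ph(r)=\frac{(N-1)\chi}{2(1-\Delta)} .
\]
Then $(\cL\ph)(0)=0$. For $r\neq 0$, \eqref{eq:rel} gives
\[
2(\cL\ph)(r)=\chi-V(r)\ph(r)+2J(r)\big(\ph(r)-\ph(0)\big).
\]
Since $\ph\geq 0$, it follows that $\sum_r|(\cL\ph)(r)|\leq CN\chi$. Thus $\widehat\ph(k)=N^{-1}\sum_r\ph(r)e^{-ik\cdot r}$ satisfies $|\widehat\ph(k)|\leq C\chi/\eps(k)$ for $k\neq 0$, and
\[
\max_r|\ph(r)-\widehat\ph(0)|\leq C\chi G_1,\qquad\frac1N\sum_r|\ph(r)-\widehat\ph(0)|^2\leq C\chi^2G_2 .
\]
On $\Lambda\setminus\{0\}$, the function $u$ is $\ph$ minus its mean, so the bounds on $\|u\|_\infty$ and $\|u\|$ follow. Finally, $1/2\leq\widehat\ph(0)\leq\ph(0)+C\chi G_1\leq C'\chi G_1$ by \eqref{eq:triv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:xxz}]
We work in a sector with $m\geq 2$ and
\begin{equation}\label{eq:small}
m^4\zeta\leq c_0,
\end{equation}
where $c_0\leq 1/8$ will be fixed in Step 2. By \eqref{eq:triv}, this implies $m\leq N/4$. With $u$ from Lemma \ref{lm:two} and $U$ from \eqref{eq:U}, we set
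\[
f=1+U,\qquad e_m=\chi\,\frac{m(m-1)}{2}.
\]
Lemmas \ref{lm:pairs} and \ref{lm:two} give $\|U\|^2\leq Cm^2\zeta$. All functions in Steps 1--3 are real.

\medskip

{\it Step 1. The remainder.} Let $R=Hf-e_m$. Then, for every $g$ in the sector,
\begin{equation}\label{eq:step1}
|\langle g,R\rangle|^2\leq C\chi m^4\zeta\,\langle g,Hg\rangle,\qquad|\langle f,R\rangle|\leq C\chi m^4\zeta .
\end{equation}

\medskip

Summation over the pairs in $A$ commutes with permutations of $\Lambda$. Therefore
\[
(\cK U)(A)=\sum_{B\subset A}(\cK u)(B)=\sum_{B\subset A}\big[\chi-V(B)(1+u(B))\big].
\]
Adding $\cV f$, we obtain
\[
R(A)=\sum_{B\subset A}V(B)\big(U(A)-u(B)\big).
\]
Notice that $U(A)-u(B)=U(A\setminus B)+\sum_{x\in B}\ell_x(A\setminus B)$ and that $\bE\sum_{B\subset A}V(B)\leq Cm^2/N$. From \eqref{eq:pairs2} and \eqref{eq:two},
\[
\rho^2:=\bE\sum_{B\subset A}V(B)\big(U(A)-u(B)\big)^2\leq\frac{Cm^4}{N}\|u\|^2\leq C\chi m^4\zeta .
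\]
Cauchy-Schwarz gives $|\langle g,R\rangle|^2\leq\rho^2\langle g,\cV g\rangle$. Since $\cV\leq H$, this is the first bound in \eqref{eq:step1}. For the second one, we write $f(A)=\ph(B)+(U(A)-u(B))$, so that
\[
\langle f,R\rangle=\rho^2+\bE\sum_{B\subset A}V(B)\ph(B)\big(U(A)-u(B)\big).
\]
Here $V\ph\geq 0$ and $\bE\sum_{B\subset A}V(B)\ph(B)=e_m$. By \eqref{eq:pairs1} and \eqref{eq:triv}, the last term is bounded in absolute value by $2m\|u\|_\infty e_m/N\leq C\chi m^3\zeta$.

\medskip

{\it Step 2. The ground state.} Let $E_m\geq 0$ be the lowest eigenvalue of $H$ in the sector. By Perron-Frobenius it has an eigenfunction $\Phi\geq 0$, which we normalize by $\bE\Phi=1$. If $c_0$ is small enough, then $w=\Phi-f$ satisfies
\begin{equation}\label{eq:step2}
\langle w,Hw\rangle\leq C\chi m^4\zeta,\qquad\|\Phi-1\|^2\leq Cm^2\zeta .
\end{equation}

\medskip

Since $\|f\|\geq 1$, Step 1 gives $E_m\leq\langle f,Hf\rangle=e_m+\langle f,R\rangle\leq C\chi m^2$. From \eqref{eq:gap} and \eqref{eq:two},
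\begin{equation}\label{eq:ratio}
\chi m^2/\gamma\leq m^2\chi G_2^{1/2}\leq Cm^2\zeta^{1/2}\leq Cc_0^{1/2}.
\end{equation}
We fix $c_0$ so small that $E_m\leq\gamma/4$. We have $\bE w=0$ and $Hw=E_m\Phi-e_m-R$. Hence
\[
\begin{split}
\langle w,Hw\rangle&=E_m\|w\|^2+E_m\langle w,U\rangle-\langle w,R\rangle\\
&\leq 2E_m\|w\|^2+E_m\|U\|^2+C(\chi m^4\zeta)^{1/2}\langle w,Hw\rangle^{1/2}.
\end{split}
\]
By \eqref{eq:gap}, the first term on the last line is at most $\langle w,Hw\rangle/2$. The second is at most $C\chi m^4\zeta$. This proves the first bound in \eqref{eq:step2}. With \eqref{eq:gap} and \eqref{eq:ratio}, it yields $\|w\|^2\leq Cm^2\zeta$. The second bound follows, because $\Phi-1=w+U$.

\medskip

{\it Step 3. The ground state energy.} We have
\begin{equation}\label{eq:step3}
|E_m-e_m|\leq C\chi m^4\zeta .
\end{equation}

\medskip

Indeed, the identity $E_m\langle\Phi,f\rangle=\langle\Phi,Hf\rangle$ can be written as
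\[
E_m-e_m=\langle f,R\rangle+\langle w,R\rangle-E_m\langle\Phi-1,U\rangle .
\]
Each term on the right is bounded by $C\chi m^4\zeta$, by \eqref{eq:step1} and \eqref{eq:step2}.

\medskip

{\it Step 4. The evolution.} For all $m$ satisfying \eqref{eq:small} and all $t\geq 0$,
\begin{equation}\label{eq:step4}
\big\|e^{-itH}D_m-e^{-ite_m}D_m\big\|\leq C\big(m\zeta^{1/2}+\chi t\,m^4\zeta\big).
\end{equation}

\medskip

For $m=0,1$ we have $HD_m=0$. For $m\geq 2$, the left side is at most $2\|\Phi-1\|+t|E_m-e_m|$, and we apply \eqref{eq:step2} and \eqref{eq:step3}.

\medskip

To conclude, we take $M=\kappa\zeta^{-1/4}\geq 1$ with $(2\kappa)^4\leq c_0$, and $t=M^{-5/6}/\chi$. Then $N\geq 64M^4$ by \eqref{eq:triv}, and $t\leq CG_1$ by \eqref{eq:two}. For $m\leq 2M$, the right side of \eqref{eq:step4} is at most $C(\kappa^2M^{-1}+\kappa^4M^{-5/6})$. This is smaller than $M^{-2/3}$ if $\kappa$ is small. Lemma \ref{lm:kerr} gives $\xi^2\leq CM^{-1/3}=C\kappa^{-1/3}\zeta^{1/12}$.
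\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Since $\alpha>d$, the factor normalizing $J$ is bounded above and below uniformly in $L$. Keeping in \eqref{eq:zeta} only the nearest neighbours and the terms with $|z|\leq 1/|k|$, we find
\begin{equation}\label{eq:epslow}
\eps(k)\geq c|k|^2\Big(1+\sum_{0<|z|\leq 1/|k|}|z|^{2-\alpha}\Big)\geq c'|k|^\sigma .
\end{equation}
Thus $G_j\leq CL^{j\sigma}\sum_{n=1}^Ln^{d-1-j\sigma}$. In particular $G_1\leq CN$ if $\sigma<d$. Moreover, $G_2$ is bounded by $CN$, $CN\log N$ or $CN^{2\sigma/d}$, according to whether $\sigma<d/2$, $\sigma=d/2$ or $\sigma>d/2$. Since $\zeta\leq CG_2/N^2$, the first three cases follow from Theorem \ref{thm:xxz}.

Let now $\sigma=d$, so that $G_2\leq CN^2$. If $d=1$ and $\alpha=2$, or if $d=2$ and $\alpha>4$, the bound $1-\cos s\leq\min\{2,s^2\}$ gives $\eps(k)\leq C|k|^d$ and hence $G_1\geq cN\log N$. If $d=2$ and $\alpha=4$, then \eqref{eq:epslow} gives $\eps(k)\geq c|k|^2\log L$ for $|k|\leq L^{-1/2}$ and hence $G_2\leq CN^2/(\log N)^2$. In all these cases $\zeta\leq C/\log N$.
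\end{proof}

\section{Proof of Theorem \ref{thm:gen}}

For the Hamiltonian \eqref{eq:Hgen} magnons may bind, and $D_m$ need not be close to a ground state. We replace the gap estimate \eqref{eq:gap} by an average over $\lambda$. The following identity is a form of the spectral averaging used for random Schr\"odinger operators \cite{KS,CH}.

\begin{lemma}\label{lm:av}
Let $H$ and $\cV\geq 0$ be self-adjoint matrices, $\eta>0$ and $g\in\mathrm{Ran}\,\cV$. Then
\[
\int_\bR\big\|(H+\lambda\cV-i\eta)^{-1}\cV^{1/2}g\big\|^2\,d\lambda=\frac\pi\eta\|g\|^2 .
\]
\end{lemma}

\begin{proof}
Let $Q(\lambda)=\cV^{1/2}(H+\lambda\cV-i\eta)^{-1}\cV^{1/2}$, acting on $\mathrm{Ran}\,\cV$. The integrand equals $\eta^{-1}\im\langle g,Q(\lambda)g\rangle$, and it is positive for $g\neq 0$. So $Q(0)$ is invertible, and the spectrum of $Q(0)^{-1}$ lies in the open lower half-plane. By the resolvent identity, $Q(\lambda)=(Q(0)^{-1}+\lambda)^{-1}$. As $n\to\infty$, $\int_{-n}^n(z+\lambda)^{-1}d\lambda\to i\pi$ locally uniformly in $\im z<0$. The holomorphic functional calculus gives $\int_{-n}^nQ(\lambda)\,d\lambda\to i\pi$.
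\end{proof}

We first bring the Hamiltonian into a convenient form. Since $h_X$ conserves the magnon number, $\Theta_{k_L}^*H_\lambda\Theta_{k_L}$ is again of the form \eqref{eq:Hgen}, with local terms that depend on $L$ and converge as $L\to\infty$. Adding a suitable $a+b\cN$, we arrive at
\[
H=H'+\lambda\cV,\qquad\cV=\sum_{\{x,y\}}v(x-y)n_xn_y,
\]
where $H'$ does not depend on $\lambda$ and $HD_0=HD_1=0$. From now on we write $H=\sum_Xh_X$, where the sum includes all translates, the single-site terms and the terms of $\lambda\cV$. Subtracting constants, whose sum is zero, we arrange that $h_X$ vanishes on states without magnons in $X$. We will also allow complex $\lambda$.

We call $\{x,y\}$ a \emph{bond} if $v(x-y)>0$. A point $x\in A$ is \emph{isolated} if it forms no bond with another point of $A$. In this case, every $X\ni x$ meets $A$ only in $x$, and
\begin{equation}\label{eq:iso}
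\sum_{X\ni x}(h_Xf)(A)=\sum_{x'}K(x-x')\,f\big((A\setminus\{x\})\cup\{x'\}\big).
\end{equation}
Here $K$ is the one-magnon hopping kernel. It is supported in $\Gamma=\{0\}\cup\{r:v(r)>0\}$ and its symbol is $\eps(k_L+k)-\eps(k_L)$. In particular, $\sum_zK(z)=0$.

The next lemma replaces Lemma \ref{lm:two}. The excluded values of $\lambda$ account for two-magnon resonances at zero energy and for zeros of the scattering length.

\begin{lemma}\label{lm:two2}
For all but finitely many $\lambda_0\in\bR$ there are $\delta,c,C>0$ such that the following holds for large $L$. For $\lambda\in\bC$ with $|\lambda-\lambda_0|<3\delta$ there are $\chi\in\bC$ and a translation invariant two-magnon function $\ph=1+u$, both analytic in $\lambda$, with $\bE u=0$, $H\ph=\chi$ and
\begin{equation}\label{eq:two2}
c\leq N|\chi|\leq C,\qquad\|u\|_\infty\leq C,\qquad\|u\|\leq C/L .
\end{equation}
If $\lambda$ is real, so is $\chi$.
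\end{lemma}

\begin{proof}
We regard $H$ as an operator on even functions on $\Lambda\setminus\{0\}$, and we extend it to even functions on $\Lambda$ by setting $(Hg)(0)=g(0)$. Let $T$ be the Fourier multiplier
\[
\omega_L(k)=\eps(k_L+k)+\eps(k_L-k)-2\eps(k_L).
\]
It differs from the left side $\omega(k)$ of \eqref{eq:band} by $O(|k_L-k_0||k|^2)$. So $\omega_L(k)\geq c|k|^2$ for large $L$. By \eqref{eq:iso}, $(Hg)(r)=(Tg)(r)$ for $r\notin\Gamma$. Since $H'$ and $T$ are self-adjoint, it follows that
\[
H=T+W_{\lambda,L},\qquad W_{\lambda,L}=W_{0,L}+\lambda v,
\]
where $W_{0,L}=1_\Gamma W_{0,L}1_\Gamma$ is a self-adjoint matrix on the even functions on $\Gamma$. It converges as $L\to\infty$, and we write $W_\lambda$ for the limit of $W_{\lambda,L}$. Since $d\geq 3$, the region $|k|\leq\epsilon$ contributes $O(\epsilon^{d-2})$ to the following Riemann sum, uniformly in $L$. Therefore, for each $r\in\bZ^d$,
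\[
\cG_L(r):=\frac1N\sum_{k\neq 0}\frac{e^{ik\cdot r}}{\omega_L(k)}\ \longrightarrow\ \cG(r):=\int_{[-\pi,\pi]^d}\frac{e^{ik\cdot r}}{\omega(k)}\frac{dk}{(2\pi)^d}.
\]
We use the same symbols for the corresponding convolution operators.

Consider first the limiting problem, with $\im\lambda\neq 0$. Let $s\in\{0,1\}$, and let $q$ be an even function on $\Gamma$ with
\begin{equation}\label{eq:LS}
(1+W_\lambda\cG)q=s\,W_\lambda 1 .
\end{equation}
The function $g=s-\cG q$ on $\bZ^d$ satisfies $W_\lambda g=q$ and $Tg=-q$, where $T$ now has the symbol $\omega$. Evaluating $(T+W_\lambda)g=0$ at the origin, we find $g(0)=0$. Moreover, with scalar products in $\ell^2(\Gamma)$,
\[
s\sum_rq(r)=(g,W_\lambda g)+(\cG q,q),\qquad\text{hence}\qquad s\;\im\sum_rq(r)=\im\lambda\sum_rv(r)|g(r)|^2 .
\]
If the last expression vanishes, then $g=0$ on $\Gamma$, which forces $q=0$ and $s=0$. Taking $s=0$, we see that $1+W_\lambda\cG$ is invertible. Taking $s=1$, we see that $a(\lambda)=\sum_rq(r)$ is not zero. Thus the polynomial $\det(1+W_\lambda\cG)$ and the rational function $a(\lambda)$ have only finitely many zeros. We exclude them, and we choose $\delta$ so that the closed disc $|\lambda-\lambda_0|\leq 3\delta$ contains none.

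For large $L$, the function $q_L=(1+W_{\lambda,L}\cG_L)^{-1}W_{\lambda,L}1$ is analytic in this disc, and it converges uniformly to the solution of \eqref{eq:LS} with $s=1$. In particular $q_L$ is bounded, and $a_L=\sum_rq_L(r)$ is bounded away from zero. The function $g_L=1-\cG_Lq_L$ on $\Lambda$ satisfies $W_{\lambda,L}g_L=q_L$ and $Tg_L=-q_L+a_L/N$. Hence $Hg_L=a_L/N$, and in particular $g_L(0)=a_L/N$. Since $\sum_rg_L(r)=N$, the average $b$ of $g_L$ over $\Lambda\setminus\{0\}$ is $1+O(1/N)$.

We set $\ph=g_L/b$ on $\Lambda\setminus\{0\}$ and $\chi=a_L/(Nb)$. The bounds \eqref{eq:two2} follow from $|\cG_L(r)|\leq\cG_L(0)\leq C$ and
\[
\frac1N\sum_r|\cG_L(r)|^2\leq\frac{C}{N^2}\sum_{k\neq 0}|k|^{-4}\leq CL^{1-d}\leq CL^{-2}.
\]
For real $\lambda$, the number $\chi=\langle\ph,H\ph\rangle$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
It is enough to treat almost every $\lambda\in I=[\lambda_0-\delta,\lambda_0+\delta]$, with $\lambda_0,\delta$ as in Lemma \ref{lm:two2}, because countably many such intervals cover $\bR$ up to a finite set. Constants may depend on $I$ and on the interaction. Let $2\leq m\leq 2M$, with $M=L^{1/7}$ and $L$ large. As in Section \ref{sec:xxz}, we set $f=1+U$, $e_m=\chi m(m-1)/2$ and $R=Hf-e_m$, now with $u$ and $\chi$ from Lemma \ref{lm:two2}. Then $\|U\|\leq CM/L$.

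\medskip

{\it Step 1. The remainder.} For complex $\lambda$ with $|\lambda-\lambda_0|\leq 2\delta$, the function $R$ vanishes on sets that contain no bond, and
\begin{equation}\label{eq:gstep1}
\|R\|^2\leq\frac{CM^4}{NL^2}.
\end{equation}

\medskip

Since $H\ph=\chi$, we can write
\begin{equation}\label{eq:Rsum}
R(A)=\sum_X\Big[(h_Xf)(A)-\sum_{B\subset A}(h_X\ph)(B)\Big].
\end{equation}
Only sets $X$ meeting $A$ contribute. Let $x\in A$ be isolated. By \eqref{eq:iso} and $\sum_zK(z)=0$,
\[
\sum_{X\ni x}(h_Xf)(A)=\sum_{x'}K(x-x')\,\ell_{x'}(A\setminus\{x\})=\sum_{X\ni x}\sum_{B\subset A}(h_X\ph)(B).
\]
So the terms with $X\ni x$ cancel in \eqref{eq:Rsum}. In particular, $R(A)=0$ if $A$ contains no bond.

Suppose that $A$ contains exactly one bond $B$, and let $A'=A\setminus B$. The remaining sets $X$ in \eqref{eq:Rsum} meet $B$ and do not meet $A'$. For $B'$ disjoint from $A'$, we have $f(B'\cup A')=\ph(B')+U(A')+\sum_{x\in B'}\ell_x(A')$. Denoting by $H(B,B')$ the matrix of $H$ on the two-magnon sector, we obtain
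\[
R(A)=\sum_{B'}H(B,B')\Big[U(A')+\sum_{x\in B'}\ell_x(A')\Big]-\sum_{x\in B}\sum_{x'}K(x-x')\,\ell_{x'}(A').
\]
The number of non-zero terms and their coefficients are bounded uniformly in $L$ and $m$. There are at most $CN$ bonds, and each lies in $A$ with probability at most $m^2/N^2$. By \eqref{eq:pairs2}, the sets with exactly one bond contribute at most $Cm^4\|u\|^2/N\leq CM^4/(NL^2)$ to $\|R\|^2$.

Finally, $A$ contains two different bonds with probability at most $Cm^4/N^2$. For all $A$ we have $|R(A)|\leq Cm^3$, because $|f|\leq Cm^2$ and at most $Cm$ sets $X$ meet $A$. These sets therefore contribute at most $Cm^{10}/N^2$. Since $M^6\leq L$ and $N\geq L^3$, this proves \eqref{eq:gstep1}.

\medskip

{\it Step 2. Averaging over $\lambda$.} With $\eta=M^2/N$, we have
\begin{equation}\label{eq:gstep2}
\int_I\big\|(H-i\eta)^{-1}R\big\|^2\,d\lambda\leq\frac{CM^2}{L^2}.
\end{equation}

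\medskip

The vector $R$ depends on $\lambda$, so we expand it as $R=\sum_{n\geq 0}(\lambda-\lambda_0)^nR_n$. Cauchy's estimate and \eqref{eq:gstep1} give $\|R_n\|\leq C(2\delta)^{-n}M^2/(\sqrt NL)$. Each $R_n$ is supported on sets containing a bond, where $\cV\geq c>0$. Hence $R_n=\cV^{1/2}g_n$ with $g_n\in\mathrm{Ran}\,\cV$ and $\|g_n\|\leq C\|R_n\|$. By Minkowski's inequality and Lemma \ref{lm:av},
\[
\Big(\int_I\big\|(H-i\eta)^{-1}R\big\|^2d\lambda\Big)^{1/2}\leq\frac{C}{\sqrt\eta}\sum_{n\geq 0}\delta^n\|R_n\|\leq\frac{CM}{L}.
\]

\medskip

{\it Step 3. The evolution.} For $\lambda\in I$, let $t_L=M^{-5/6}/|\chi|\leq CNM^{-5/6}$. Then
\begin{equation}\label{eq:gstep3}
\int_I\big\|e^{-it_LH}D_m-e^{-it_Le_m}D_m\big\|^2\,d\lambda\leq\frac{CM^{13/3}}{L^2}.
\end{equation}

\medskip

We have $(H-e_m)f=R-e_mU$, and therefore
\[
\big(e^{-it_L(H-e_m)}-1\big)f=F(H)(R-e_mU),\qquad F(s)=\frac{e^{-it_L(s-e_m)}-1}{s-e_m}.
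\]
Recall that $e_m$ is real and that $|e_m|\leq C\eta$. For $s\in\bR$, it follows that $|e_mF(s)|\leq t_L|e_m|\leq CM^{7/6}$ and
\[
|F(s)||s-i\eta|\leq 2+t_L(|e_m|+\eta)\leq CM^{7/6}.
\]
Since $\|f-D_m\|=\|U\|\leq CM/L$, we find
\[
\big\|e^{-it_LH}D_m-e^{-it_Le_m}D_m\big\|\leq CM^{7/6}\Big(\frac ML+\big\|(H-i\eta)^{-1}R\big\|\Big).
\]
With \eqref{eq:gstep2}, this gives \eqref{eq:gstep3}.

\medskip

We now apply Lemma \ref{lm:kerr} with $\cU=e^{-it_LH}$ and $\tau=\chi t_L=\pm M^{-5/6}$. Condition \eqref{eq:goal} is trivial for $m=0,1$. By \eqref{eq:gstep3} and Chebyshev's inequality, the set of $\lambda\in I$ for which it fails for some $m\leq 2M$ has measure at most
\[
CM\cdot M^{4/3}\cdot M^{13/3}L^{-2}=CL^{-22/21}.
\]
This is summable in $L$. By the Borel-Cantelli lemma, almost every $\lambda\in I$ satisfies \eqref{eq:goal} for all large $L$. For these $\lambda$ and $L$ we obtain $\xi^2\leq CM^{-1/3}=CL^{-1/21}$, with the universal constant of Lemma \ref{lm:kerr}.
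\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
The dispersion $\eps$ depends linearly on $h_X$. By adding nearest-neighbour hopping terms, we can change it into
\[
\eps(k)+\sum_{j=1}^d(a_j\cos k_j+b_j\sin k_j)
\]
with arbitrary $(a,b)\in\bR^{2d}$. The $k$-gradient of this function is a submersion in the variables $(k,a,b)$. By Sard's theorem, all critical points are non-degenerate for almost every $(a,b)$. The minimum over $k$ is concave in $(a,b)$, hence differentiable almost everywhere. At a point of differentiability, its gradient equals $(\cos k_j,\sin k_j)_{j=1}^d$ for every minimizer $k$, so the minimizer is unique. By Fubini, \eqref{eq:band} holds for almost every $h_X$.

Let $v$ be the indicator function of $(X-X)\setminus\{0\}$. The second sum in \eqref{eq:Hgen} is then the sum of the translates of a fixed admissible operator $h'_X$. By Theorem \ref{thm:gen}, for almost every $h_X$ the conclusion holds at almost every point of the line $h_X+\bR h'_X$. The left side of \eqref{eq:generic} is upper semicontinuous in $h_X$, so the exceptional set is a Borel set. By Fubini, it has measure zero.
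\end{proof}

\appendix

\section{Higher Spins and Cat States}\label{app}

The proof of Theorem \ref{thm:xxz} uses only that $\Lambda$ is a finite abelian group. This allows us to treat \eqref{eq:H} for spins of any size $s$, with $N$ replaced by $2sN$ in \eqref{eq:xi}. We write each spin as the sum of $2s$ spins $1/2$, and we work on $\Lambda\times\bZ/2s\bZ$ with the coupling $J(z)/(2s)$, independent of the second coordinate. The subspace of vectors that are symmetric at each site of $\Lambda$ is invariant. On this subspace we recover the spin $s$ Hamiltonian, up to the factor $2s$, and $\psi_M$ is a product of spin $s$ coherent states. The additional characters have $\eps=1$. Hence $G_1$, $G_2$ and $\zeta$ change only by bounded factors, and Theorem \ref{thm:xxz} and Corollary \ref{cor:power} hold with constants depending also on $s$.

The bound \eqref{eq:step4} remains useful beyond the squeezing time. Let $M\to\infty$ with $M^4\zeta\to 0$, and let $t=\pi/\chi$. The right side of \eqref{eq:step4} tends to zero uniformly in $m\leq 2M$, and the other sectors have vanishing weight by \eqref{eq:binom}. For integers $m$, we have $\sqrt2\,e^{-i\pi m(m-1)/2}=e^{-i\pi/4}i^m+e^{i\pi/4}(-i)^m$. With $H=\cK+\cV$, we conclude that
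\[
\Big\|e^{-itH}\psi_M-\frac{1}{\sqrt2}\Big(e^{-i\pi/4}e^{i\pi\cN/2}+e^{i\pi/4}e^{-i\pi\cN/2}\Big)\psi_M\Big\|\to 0 .
\]
The evolved state is thus close to a superposition of two coherent states with opposite transverse magnetization, whose overlap $(1-2M/N)^N$ tends to zero. This is the cat state found for the Kerr oscillator in \cite{YS}.

\end{document}
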